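\documentclass{amsart}
\usepackage{amsthm,amsfonts,amsmath,amssymb}

\def\d{\delta}
\def\cO{\mathcal O}
\def\cG{\mathcal G}
\def\cC{\mathcal C}
\def\bZ{{\mathbb Z}}
\def\bQ{{\mathbb Q}}
\def\bF{{\mathbb F}}
\def\bG{{\mathbb G}}
\def\bP{{\mathbb P}}
\def\ra{\rightarrow}
\def\oX{\overline{X}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Pic}{Pic}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{$p$-jets of the $p$-torsion of Jacobians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dwork and Ogus proved that the Serre-Tate canonical lift of a generic Jacobian of genus $g\geq 4$ is not a Jacobian mod $p^2$. We prove this, for $p$ odd, for every ordinary curve of gonality less than $(2g+2)/(p+3)$, and we find the optimal bounds for hyperelliptic curves and plane curves. The results concern the group of components of the $p$-torsion of the Jacobian that have non-empty $p$-jet spaces. For hyperelliptic curves we bound the rank of this group by $3g^{\alpha}$ with $\alpha=\alpha(p)<1$, and we show that the rank can grow like a power of $g$.
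\end{abstract}

\maketitle

\section{Introduction}

Fix an odd prime $p$ and an algebraic closure $k$ of $\bF_p$. Put $R=W(k)$ and $R_2=R/p^2R$, and denote reduction mod $p$ by an upper bar. To a scheme $Y$ of finite type over $R$ Buium \cite{char,pjets} attached its $p$-jet spaces $J^n(Y)$, with rings of functions $\cO^n(Y)$. In \cite{isog} he studied the rings
$$\widetilde{\cO^n(Y)}=Im\Big(\overline{\cO^n(Y)}\ra \varinjlim_m \overline{\cO^m(Y)}\Big)$$
for the connected components $Y$ of the $p$-power torsion of an elliptic curve $E/R$. For ordinary $E$ he found a dichotomy. If the Serre-Tate parameter of $E$ is $\equiv 1$ mod $p^2$ then these rings are non-zero for all $p$ components of $E[p]$. Otherwise they are non-zero for the identity component only.

We ask how many components survive when $E$ is replaced by a Jacobian. Let $X$ be a smooth projective curve of genus $g\geq 2$ over $R$ or over $R_2$, with Jacobian $A$. Set
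\begin{equation}
\label{tau}
T(X):=Im\big(A(R_2)[p]\ra A(k)[p]\big),\qquad \tau(X):=\dim_{\bF_p}T(X)\leq g.
\end{equation}
For $X/R$ the group $T(X)$ indexes the components of $A[p]$ with $\widetilde{\cO^n}\neq 0$, and it is isomorphic to $A(R)[p]$; cf. Lemma \ref{components}.

If $\oX$ is ordinary and $A$ agrees mod $p^2$ with the canonical lift of $\overline{A}$ then $\tau(X)=g$. So our question contains the problem of Katz \cite[p.~138]{Katz} of whether the canonical lift of a Jacobian is again a Jacobian. Oort and Sekiguchi \cite{OS} found curves for which it is not. Dwork and Ogus \cite{DO} showed that for a generic curve of genus $g\geq 4$ it is not, even mod $p^2$. Their obstruction was later applied to families of cyclic covers of the line \cite{dJN,Moonen}. The method is to differentiate the obstruction along a family, so it does not decide the question for a given member. Our first result applies to individual curves. It is proved as Theorem \ref{canonical} below.

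\begin{theorem}
\label{A}
Assume $\tau(X)=g$ and let $\gamma$ be the gonality of $\oX$.

1) We have $2g+2\leq (p+3)\gamma$.

2) If $\gamma<p$ then $2g\leq (p+1)(\gamma-1)$. In particular, if $\oX$ is hyperelliptic then $g\leq (p+1)/2$.

3) If $\oX$ is a smooth plane curve then its degree is at most $p+2$, i.e. $g\leq p(p+1)/2$.
\end{theorem}

The bounds for hyperelliptic curves and for plane curves are attained for every $p$; cf. Proposition \ref{examples}. They may be compared with Ekedahl's bounds \cite{Ek} for superspecial curves, which are $g\leq (p-1)/2$ in the hyperelliptic case and $g\leq p(p-1)/2$ in general. Assertion 1 also bounds the genus of any complete intersection with $\tau(X)=g$ in terms of $p$ alone; cf. Corollary \ref{ci}.

For hyperelliptic curves of large genus $\tau(X)$ is in fact much smaller than $g$. Put
\begin{equation}
\label{exponents}
\beta:=\frac{\log ((p+1)/2)}{\log p},\qquad \alpha:=\frac{1}{2-\beta},
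\end{equation}
so that $0<\beta<\alpha<1$. The next statement combines Theorem \ref{hyper} and Proposition \ref{examples}. There is no assumption on the $p$-rank.

\begin{theorem}
\label{B}
If $\oX$ is hyperelliptic then
$$\tau(X)<3g^{\alpha}.$$
For infinitely many $g$ there is a hyperelliptic $X/R$ with $\tau(X)\geq (2g+3)^{\beta}-2$.
\end{theorem}

For $p=3$ the exponents are $\beta=0.63...$ and $\alpha=0.73...$. The ratio $(1-\alpha)/(1-\beta)$ tends to $1$ as $p\ra\infty$, so the saving in the exponent is asymptotically optimal. There is also a power saving for covers of the line of higher degree. The following is a special case of Theorem \ref{covers}.

\begin{theorem}
\label{C}
Assume $\oX$ has a separable map to $\bP^1$ of degree $d$ prime to $p$, with monodromy group $S_d$. Then $\tau(X)\leq (d+2)g^{1-\epsilon}$, where $\epsilon>0$ depends only on $p$ and $d$.
\end{theorem}

Here is what Theorems \ref{A} and \ref{B} give over number fields; cf. Section \ref{CM}.

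\begin{corollary}
\label{D}
Let $Z$ be a curve of genus $g\geq 2$ over a number field $L$. Assume $Z$ has good reduction at a prime of $L$ above $p$ with ramification index $1$.

1) If $Z$ is hyperelliptic then $\dim_{\bF_p} Jac(Z)(L)[p]<3g^{\alpha}$.

2) If $Z$ is hyperelliptic and $Jac(Z)$ has complex multiplication then the reduction has $p$-rank less than $3g^{\alpha}$.

3) If $Jac(Z)$ has complex multiplication and the reduction is ordinary then the geometric gonality of $Z$ is at least $(2g+2)/(p+3)$.
\end{corollary}

The bound in assertion 1 does not depend on $L$. Gillibert and Levin \cite{GL} ask whether this rank is unbounded for hyperelliptic curves over $\bQ$. The corollary does not decide that, but it limits the possible growth when the reduction at $p$ is good.

\begin{remark}
We do not settle the problem of Katz for all curves. Assertion 1 of Theorem \ref{A} excludes no curve of gonality at least $(2g+2)/(p+3)$, and we do not know whether $\tau(X)=g$ always implies $g\leq p(p+1)/2$. We also leave open the exact exponent in Theorem \ref{B}.
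\end{remark}

We end with an outline of the proofs and of the paper. An element of $T(X)$ comes from a $\mu_p$-torsor on $X$. The logarithmic Fermat quotient kills $p$-th powers mod $p$, so the torsor gives a function on the first $p$-jet space mod $p$. From two such functions we build a regular $1$-form on $\oX$ (Section \ref{torsors}). Its trace to $\bP^1$ must vanish. This is an isotropy condition, and it confines the logarithmic forms coming from $T(X)$ to about half of the space of rational forms, viewed as a vector space over $k(x^p)$ (Section \ref{isotropy}). Section \ref{filtrations} introduces two filtrations. The first, by order of pole, shows that the regular forms cannot all fit in that half, which gives Theorem \ref{A}. The second uses the Cartier operator to repeat the halving about $\log_p g$ times, which gives Theorems \ref{B} and \ref{C}. The last section treats curves with complex multiplication and contains the examples.

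\section{Review of some basic concepts}

Curves are smooth and projective, with geometrically connected fibers. The group $T(X)$ depends only on $X\otimes R_2$. So, except in Lemma \ref{components} and Section \ref{CM}, $X$ is a curve over $R_2$.

Each affine open set of $X$ has a lift of Frobenius $\phi$, and $\phi$ restricts to smaller open sets. Define $\d:\cO_X\ra\cO_{\oX}$ there by $\phi(f)=f^p+p\d f$. Then
$$\ell:\cO_X^{\times}\ra \cO_{\oX},\qquad \ell(f)=\d f/\overline{f}^p,$$
is a homomorphism into a sheaf killed by $p$, so it kills $p$-th powers. It is the reduction of the $\d$-character of $\bG_m$ from \cite{char}.

Write $\Omega=\Omega^1_{\oX/k}$. An additive map $\lambda$ is called $p$-linear if $\lambda(u\omega)=u^p\lambda(\omega)$. There is a $p$-linear map $\zeta=\phi^*/p:\Omega\ra\Omega$ with
\begin{equation}
\label{zeta}
\zeta(d\overline{f})=\overline{f}^{p-1}d\overline{f}+d(\d f).
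\end{equation}
If $\phi'$ is a second lift of Frobenius then there is a $p$-linear map $\varepsilon:\Omega\ra\cO_{\oX}$ with
\begin{equation}
\label{change}
\d' f=\d f+\varepsilon(d\overline{f}),\qquad \zeta'(\omega)=\zeta(\omega)+d(\varepsilon(\omega)).
\end{equation}
For these facts see \cite[\S 2]{DI}.

Let $F=k(\oX)$, let $\Omega_F$ be the space of rational $1$-forms, and let $V=H^0(\oX,\Omega)$. If $x\in F$ is a separating element, each $\omega\in\Omega_F$ has a unique expansion
\begin{equation}
\label{digits}
\omega=\sum_{i=1}^p u_i^p\,x^{i-1}dx,\qquad u_i\in F.
\end{equation}
We call $u_1,...,u_p$ the {\it digits} of $\omega$. The Cartier operator is $\cC\omega=u_p\,dx$. It does not depend on $x$, it preserves regularity at each point, it kills exact forms, and $\cC(u^p\omega)=u\,\cC\omega$.

Let a line bundle on $\oX$ with trivial $p$-th power be given. The $p$-th powers of its local generators are then local units $f_i$, and the forms $df_i/f_i$ glue. This gives an isomorphism \cite{Serre}
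\begin{equation}
\label{dlog}
\Pic(\oX)[p]\simeq \{\omega\in V;\ \cC\omega=\omega\}.
\end{equation}
Forms fixed by $\cC$ which are independent over $\bF_p$ are independent over $k$.

The next lemma relates (\ref{tau}) to the rings of \cite{isog}. For $\theta\in A(k)[p]$ let $A[p]_{\theta}$ be the connected component of $A[p]$ containing $\theta$.

\begin{lemma}
\label{components}
Let $X$ be a curve over $R$ and let $n\geq 1$. Reduction mod $p$ gives an isomorphism $A(R)[p]\simeq T(X)$. Moreover $\theta\in T(X)$ if and only if $\widetilde{\cO^n(A[p]_{\theta})}\neq 0$.
\end{lemma}

{\it Proof}.
Let $A_m$ be the kernel of $A(R)\ra A(R/p^mR)$, $m\geq 1$. Since $p$ is odd, the logarithm identifies $A_m$ with $(p^mR)^g$. So $A_1$ is torsion free and $A_2=pA_1$. The first fact gives injectivity. For surjectivity lift a point of $A(R_2)[p]$ to $P\in A(R)$. Then $pP=pQ$ with $Q\in A_1$, and $P-Q\in A(R)[p]$ has the same reduction mod $p$ as $P$.

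Put $Y=A[p]_{\theta}$. An $R$-point of $Y$ induces compatible homomorphisms $\cO^m(Y)\ra R$, so $\widetilde{\cO^n(Y)}\neq 0$. Conversely if $\widetilde{\cO^n(Y)}\neq 0$ then the finitely generated $k$-algebra $\overline{\cO^1(Y)}$ is non-zero, so $J^1(Y)(k)\neq\emptyset$. But $J^1(Y)(k)=Y(R_2)$ by \cite{pjets,BPS}.
\qed

\section{$p$-jets of $\mu_p$-torsors}
\label{torsors}

By a {\it torsor} we mean a pair $a=(L,\sigma)$, where $L$ is a line bundle on $X$ and $\sigma$ is a generator of $L^{\otimes p}$. Every element of $T(X)$ is the class of $\overline{L}$ for some torsor.

Choose local generators $s_i$ of $L$ and write $s_i^{\otimes p}=f_i\sigma$. The quotients $f_i/f_j$ are $p$-th powers of units. So the formulae
$$\omega_a=d\overline{f_i}/\overline{f_i},\qquad h_a=\ell(f_i)$$
define a form $\omega_a\in V$ and, on any open set with a lift of Frobenius, a regular function $h_a$. The form $\omega_a$ corresponds to $\overline{L}$ under (\ref{dlog}). From (\ref{zeta}) and (\ref{change}) we get
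\begin{equation}
\label{basic}
\zeta(\omega_a)=\omega_a+dh_a,\qquad h_a'=h_a+\varepsilon(\omega_a).
\end{equation}
Lifts of Frobenius are the local sections of the first $p$-jet space mod $p$, and the various $h_a$ are the pull-backs of one global function on that space. We will use only (\ref{basic}).

\begin{proposition}
\label{symbol}
Let $a,b$ be torsors. The form
$$\{a,b\}:=\cC\big(h_a\,\omega_b-h_b\,\zeta(\omega_a)\big)$$
does not depend on the lift of Frobenius. Hence it defines an element of $V$.
\end{proposition}

{\it Proof}.
Let $\phi,\phi'$ be two lifts and let $\Theta,\Theta'$ be the corresponding forms inside $\cC$. Take a local coordinate $t$ and write $\omega_a=w\,dt$, $\omega_b=z\,dt$, $v=\varepsilon(dt)$. Then
$$h_a'=h_a+w^pv,\qquad h_b'=h_b+z^pv,\qquad \zeta'(\omega_a)=\zeta(\omega_a)+w^pdv.$$
Since $z\omega_a=w\omega_b$, equation (\ref{basic}) gives
$$z^p\zeta(\omega_a)=w^p\zeta(\omega_b)=w^p(\omega_b+dh_b).$$
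Therefore
$$\begin{array}{rcl}
\Theta'-\Theta & = & w^pv\,\omega_b-z^pv\,\zeta(\omega_a)-w^ph_b\,dv-w^pz^pv\,dv\\[2pt]
 & = & -w^p(v\,dh_b+h_b\,dv)-w^pz^pv\,dv\\[2pt]
 & = & -d\big(w^pvh_b+\frac{1}{2}w^pz^pv^2\big).
\end{array}$$
This form is killed by $\cC$. Each point of $\oX$ has a neighborhood with a lift of Frobenius, and there $\cC\Theta$ is regular.
\qed

\begin{remark}
The expression inside $\cC$ has the shape of Kato's formula \cite{Kato} for the syntomic symbol of two units. What matters here is that torsors give a form which is regular on the whole curve.
\end{remark}

\section{Isotropy}
\label{isotropy}

From now on $x\in F$ is a separating element and $d=[F:k(x)]$. Let $\Tr:F\ra k(x)$ be the trace and let $F_0$ be its kernel. Extend the trace to forms by $\Tr(u\,dx)=\Tr(u)dx$. The trace of a regular form is a regular form on $\bP^1$, so
\begin{equation}
\label{tracezero}
\Tr(V)=0.
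\end{equation}

Put $\tau=\tau(X)$. Choose torsors $a_1,...,a_{\tau}$ which give a basis of $T(X)$, and write $\omega_j=\omega_{a_j}$. Define
$$U:=\sum_{j}k\,\omega_j\subset V,\qquad \cG_m:=\sum_j k(x^{p^m})\,\omega_j\subset\Omega_F\ \ (m\geq 1),\qquad \cG:=\cG_1.$$
By (\ref{dlog}) we have $\dim_k U=\tau$ and $\cC U=U$.

\begin{proposition}
\label{iso}
\

1) All digits of the elements of $\cG$ lie in $F_0$.

2) Let $\eta,\eta'\in\cG$ have digits $(u_i)$ and $(u_i')$, with $u_p=u'_p=0$. Then
\begin{equation}
\label{form}
\sum_{i=1}^{p-1}\frac{1}{i}\Tr(u_iu'_{p-i})=0.
\end{equation}
\end{proposition}

{\it Proof}.
The trace of the form (\ref{digits}) is $\sum_i\Tr(u_i)^px^{i-1}dx$. So assertion 1 follows from (\ref{tracezero}).

For assertion 2 fix a lift of Frobenius on a non-empty open set and write $h_j=h_{a_j}\in F$. Write $\eta=\sum_j c_j^p\omega_j$ and $\eta'=\sum_l e_l^p\omega_l$ with $c_j,e_l\in k(x)$. Put $H=\sum_j c_j^ph_j$. We have $\sum_j c_j\omega_j=\cC\eta=0$. Applying $\zeta$ gives
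\begin{equation}
\label{killed}
\sum_j c_j^p\,\zeta(\omega_j)=0.
\end{equation}
By (\ref{basic}) it follows that $\eta=-dH$. Using (\ref{killed}) once more we find
$$\sum_{j,l}c_je_l\,\{a_j,a_l\}=\cC\Big(\sum_{j,l}c_j^pe_l^p\big(h_j\omega_l-h_l\zeta(\omega_j)\big)\Big)=\cC(H\eta').$$
The left hand side has trace zero, by Proposition \ref{symbol} and (\ref{tracezero}).

On the other hand $\eta=-dH$ shows that $-H=c^p+\sum_{i=1}^{p-1}u_i^px^i/i$ for some $c\in F$. As $\cC(c^p\eta')=c\,\cC\eta'=0$, we get
$$-\cC(H\eta')=\sum_{i=1}^{p-1}\frac{1}{i}u_iu'_{p-i}\,dx.$$
Taking traces gives (\ref{form}).
\qed

\bigskip

The pairing $(dH,\eta')\mapsto\cC(H\eta')$ on exact forms, which appears in this proof, is the one used by Raynaud \cite{Ray}.

\begin{corollary}
\label{half}
We have
$$\dim_{k(x^p)}\cG\leq\frac{(p+1)d}{2}-1.$$
If $p$ does not divide $d$ then
$$\dim_{k(x^p)}\cG\leq\frac{(p+1)(d-1)}{2}.$$
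\end{corollary}

{\it Proof}.
Taking digits identifies $\cG$ with a $k(x)$-subspace of $F_0^{\oplus p}$ of the same dimension. The condition $u_p=0$ cuts out a subspace of codimension at most $d-1$ in it. This subspace is totally isotropic for the bilinear form in (\ref{form}). That form is non-degenerate on $F^{\oplus (p-1)}$, so the subspace has dimension at most $(p-1)d/2$. If $\Tr(1)=d\neq 0$ the form is also non-degenerate on $F_0^{\oplus(p-1)}$, and the bound becomes $(p-1)(d-1)/2$.
\qed

\begin{corollary}
\label{stable}
Let $N\subset F$ be a $k(x)$-subspace which is closed under $p$-th powers. If $N\,dx\subset\cG$ then $\Tr(uu')=0$ for all $u,u'\in N$.
\end{corollary}

{\it Proof}.
Apply (\ref{form}) to $\eta=u^pdx$ and $\eta'=(u')^px^{p-2}dx$.
\qed

\section{Filtrations}
\label{filtrations}

Let $D$ be the divisor of poles of $x$. For $n\geq 0$ let $\Gamma_n\subset F$ be the $k(x)$-span of $H^0(\oX,\cO(nD))$, and put $\Delta_n=\dim_{k(x)}\Gamma_n$. So
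$$k(x)=\Gamma_0\subset\Gamma_1\subset\Gamma_2\subset...\subset F,\qquad \Gamma_m\Gamma_n\subset\Gamma_{m+n}.$$
The jumps of this filtration are the classical scrollar invariants of $x$. We write $\perp$ for orthogonal complements in $F$ under the trace form.

\begin{lemma}
\label{scroll}
\

1) $g=\sum_{n\geq 1}(d-\Delta_n)$.

2) The $k(x^p)$-span of $V$ has dimension $\sum_{n=1}^p(d-\Delta_n)=pd+1-h^0(pD)$.

3) The $k(x^p)$-span of $V$ contains $\Gamma_p^{\perp}dx$.

4) If $\Gamma_{m+n}\neq F$ then $\Delta_m+\Delta_n\leq d$.
\end{lemma}

{\it Proof}.
Put $v(n)=h^0(\Omega(-nD))$. The bundle $x_*\cO$ on $\bP^1$ is a sum of line bundles, so $\Delta_n=h^0(nD)-h^0((n-1)D)$. By Riemann-Roch,
$$v(n-1)-v(n)=d-\Delta_n.$$
Summing over $n\geq 1$ gives assertion 1.

The bundle $x_*\Omega$ is also a sum of line bundles. So there are a $k(x)$-basis $\eta_1,...,\eta_d$ of $\Omega_F$ and integers $m_i$ such that, for each $n$, the forms $x^j\eta_i$ with $0\leq j\leq m_i-n$ are a basis of $H^0(\Omega(-nD))$. The $k(x^p)$-span of $V$ then has as a basis the $x^j\eta_i$ with $0\leq j\leq\min\{m_i,p-1\}$. Their number is $v(0)-v(p)$, which proves assertion 2.

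Let $\eta\in H^0(\Omega(-(p-1)D))$. For $c\in H^0(\cO(pD))$ the form $\Tr(c\eta)$ on $\bP^1$ has at most one simple pole, so it vanishes. Hence $\eta\in\Gamma_p^{\perp}dx$. These $\eta$ span a $k(x)$-space of dimension $v(p-1)-v(p)=d-\Delta_p$, so they span $\Gamma_p^{\perp}dx$. Also $\eta,x\eta,...,x^{p-1}\eta$ lie in $V$, so the $k(x^p)$-span of $V$ contains $k(x)\eta$. This proves assertion 3.

For assertion 4 take $0\neq c\in\Gamma_{m+n}^{\perp}$. The spaces $\Gamma_m$ and $\Gamma_n$ are orthogonal under the non-degenerate form $(u,u')\mapsto \Tr(cuu')$.
\qed

\bigskip

The second filtration measures how far a space of forms is from being stable under multiplication by $x$. For a finite dimensional $k$-subspace $Y\subset\Omega_F$ put
$$Y^{(j)}=\{\eta\in Y;\ x\eta,...,x^j\eta\in Y\},\qquad \rho(Y)=\dim Y/Y^{(1)},$$
with $Y^{(0)}=Y$. The space $Y^{(j)}$ is the kernel of the map $Y^{(j-1)}\ra Y/Y^{(1)}$ given by multiplication by $x^{j-1}$. Hence
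\begin{equation}
\label{defect}
\dim Y/Y^{(j)}\leq j\,\rho(Y).
\end{equation}
We have $V^{(1)}=H^0(\Omega(-D))$, so $\rho(V)=d-\Delta_1\leq d-1$.

\begin{lemma}
\label{iterate}
Fix $m\geq 1$ and put $q=p^m$. Define
$$Y_0=V,\qquad Y_{n+1}=\cC^m(Y_n\cap\cG_m).$$
Then $U\subset Y_n\subset V$ and $\rho(Y_n)\leq (d-1)q^n$ for all $n\geq 0$.
\end{lemma}

{\it Proof}.
The inclusions follow by induction from $U\subset\cG_m$, $\cC U=U$ and $\cC V\subset V$. Put $Z=Y_n\cap\cG_m$ and $Z'=Y_n^{(q)}\cap\cG_m$. By (\ref{defect}) we have $\dim Z/Z'\leq q\rho(Y_n)$. Also $x^qZ'\subset Z$. Since $x\,\cC^m\eta=\cC^m(x^q\eta)$, it follows that $\cC^mZ'\subset Y_{n+1}^{(1)}$. So $\rho(Y_{n+1})\leq q\rho(Y_n)$.
\qed

\section{$p$-jets of $A[p]$ for canonical lifts}

\begin{theorem}
\label{canonical}
Let $X/R_2$ be a curve of genus $g\geq 2$ with $\tau(X)=g$, and let $\gamma$ be the gonality of $\oX$. Then:

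1) $2g+2\leq(p+3)\gamma$.

2) If $\gamma<p$ then $2g\leq(p+1)(\gamma-1)$.

3) If $\oX$ is a smooth plane curve then its degree is at most $p+2$.
\end{theorem}

{\it Proof}.
We have $U=V$. So for every separating $x$ the space $\cG$ is the $k(x^p)$-span of $V$, and Lemma \ref{scroll} applies to it.

For assertions 1 and 2 take $x$ of degree $d=\gamma$. Since the degree is minimal, $x$ is separating and $h^0(D)=2$. So $\Delta_1=1$. By Corollary \ref{half} and Lemma \ref{scroll},
\begin{equation}
\label{weak}
\sum_{n=1}^p(d-\Delta_n)\leq\frac{(p+1)d}{2}-1,\qquad\text{that is,}\qquad \sum_{n=2}^p\Delta_n\geq\frac{(p-1)d}{2}.
\end{equation}
In particular $\Delta_p\geq d/2$.

We claim that $\Gamma_{p+3}=F$. Assume not. By Lemma \ref{scroll} we have, for $2\leq n\leq p$,
$$\Delta_n+\Delta_{p+2-n}\leq\Delta_n+\Delta_{p+3-n}\leq d.$$
Sum over $n$ and compare with (\ref{weak}). All these inequalities must be equalities, so
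$$\Delta_2=\Delta_3=...=\Delta_{p+1}=d/2.$$
As $p+1\geq 4$ we get $\Gamma_2\Gamma_2\subset\Gamma_4=\Gamma_2$. Hence $\Gamma_2=\Gamma_p$ is a subfield of index $2$ in $F$. Then $N=\Gamma_p^{\perp}$ is the $(-1)$-eigenspace of the involution of $F$ over this subfield, so it is closed under $p$-th powers. By Lemma \ref{scroll} we have $N\,dx\subset\cG$. By Corollary \ref{stable} the trace form vanishes on $N$. This is impossible, because $F=\Gamma_p\oplus N$ is an orthogonal decomposition. The claim follows.

Now Lemma \ref{scroll} and (\ref{weak}) give
$$g=\sum_{n=1}^{p+2}(d-\Delta_n)\leq\frac{(p+1)d}{2}-1+2(d-\Delta_p)\leq\frac{(p+3)d}{2}-1,$$
which is assertion 1.

Assume $d<p$. The second bound of Corollary \ref{half} gives
\begin{equation}
\label{strong}
\sum_{n=1}^p(d-\Delta_n)\leq\frac{(p+1)(d-1)}{2},\qquad\text{that is,}\qquad\sum_{n=2}^p\Delta_n\geq\frac{(p-1)(d+1)}{2}.
\end{equation}
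Suppose $\Gamma_{p+1}\neq F$. Then $\Delta_p\leq d-1$, and $\Delta_n+\Delta_{p+1-n}\leq d$ for $2\leq n\leq p-1$. So $\sum_{n=2}^p\Delta_n\leq pd/2-1$. With (\ref{strong}) this gives $d\geq p+1$, a contradiction. Hence $\Gamma_{p+1}=F$ and $g=\sum_{n=1}^p(d-\Delta_n)$. Assertion 2 now follows from (\ref{strong}).

Finally suppose $\oX$ is a smooth plane curve of degree $d+1\geq p+3$. Let $x$ be the projection from a point $P\in\oX$ which does not lie on all the tangent lines. Then $x$ is separating of degree $d$, and $\cO(pD)=\cO_{\oX}(p)(-pP)$. The sections of $\cO_{\oX}(p)$ are the ternary forms of degree $p$, and a subscheme of length $p$ imposes independent conditions on them. So $h^0(pD)=\binom{p+2}{2}-p$. By Lemma \ref{scroll},
$$\dim_{k(x^p)}\cG=pd-\frac{p(p+1)}{2}.$$
The first bound of Corollary \ref{half} gives $d\leq p+2$. So $d=p+2$, which is prime to $p$. The second bound then gives $d\leq p+1$, a contradiction.
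\qed

\begin{corollary}
\label{ci}
Assume $\tau(X)=g$ and $\oX\subset\bP^n$ is a complete intersection of hypersurfaces of degrees $d_1,...,d_{n-1}$. Then $\sum_i(d_i-1)\leq p+4$. In particular $g$ is bounded in terms of $p$ alone.
\end{corollary}

{\it Proof}.
Put $s=\sum_i(d_i-1)-2$. Then $\Omega=\cO_{\oX}(s)$ and $\gamma\leq\deg\oX$. So $s\gamma\leq 2g-2<(p+3)\gamma$.
\qed

\section{$p$-jets of $A[p]$ for hyperelliptic curves}

\begin{theorem}
\label{hyper}
Let $X/R_2$ be a curve of genus $g\geq 2$ with $\oX$ hyperelliptic. Then for all $n\geq 0$,
\begin{equation}
\label{alln}
\tau(X)\leq\left(\frac{p+1}{2p}\right)^ng+\frac{p^n}{3}.
\end{equation}
In particular $\tau(X)<3g^{\alpha}$, with $\alpha$ as in (\ref{exponents}).
\end{theorem}

{\it Proof}.
Write $\oX$ as $y^2=f(x)$, with $f$ a square free polynomial. The elements of $V$ are the forms $P(x)dx/y$ with $\deg P<g$. Define the degree of such a form to be $\deg P$. A subspace of $V$ of dimension $s$ contains non-zero forms of exactly $s$ different degrees.

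Put $r=(p+1)/2$ and $\lambda=r/p$. By Corollary \ref{half} we have $\dim_{k(x^p)}\cG\leq r$. Forms whose degrees are distinct mod $p$ are independent over $k(x^p)$. So the degrees occurring in $V\cap\cG$ lie in a set $\Sigma$ of $r$ residue classes mod $p$.

Let $Y\subset V$ be a subspace and let $S$ be its set of degrees. If $s$ is the degree of an element of $Y^{(1)}$ then $s+1\in S$. So at most $\rho(Y)$ elements $s\in S$ have $s+1\notin S$. Therefore $S$ is a disjoint union of at most $\rho(Y)$ intervals of integers. An interval with $ip+j$ elements, $0\leq j<p$, has at most
$$ir+\min\{j,r\}\leq\lambda(ip+j)+r(1-\lambda)$$
elements whose class is in $\Sigma$. Since $r(1-\lambda)=(p^2-1)/4p$, we obtain
\begin{equation}
\label{cut}
\dim(Y\cap\cG)\leq\lambda\dim Y+\frac{p^2-1}{4p}\,\rho(Y).
\end{equation}

Apply (\ref{cut}) to the spaces $Y_n$ of Lemma \ref{iterate}, with $m=1$ and $d=2$. This gives
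$$\dim Y_{n+1}\leq\lambda\dim Y_n+\frac{p^2-1}{4p}\,p^n.$$
The inequality $\frac{\lambda}{3}+\frac{p^2-1}{4p}\leq\frac{p}{3}$ is equivalent to $(p-1)^2\geq 0$. So by induction $\dim Y_n\leq\lambda^ng+p^n/3$. As $U\subset Y_n$, this proves (\ref{alln}).

Define a real number $\nu$ by $p^{\nu}=g^{\alpha}$. We have $\lambda=p^{\beta-1}$ and $\alpha(2-\beta)=1$, so $\lambda^{\nu}g=g^{\alpha}$. Take $n=\lfloor\nu\rfloor$ in (\ref{alln}). Since $\lambda>1/2$ we get $\tau(X)<2g^{\alpha}+g^{\alpha}/3$.
\qed

\section{$p$-jets of $A[p]$ for covers of higher degree}

Let $G\subset S_d$ be the monodromy group of $x$. It acts on
$$W=\{(w_i)\in\bF_p^d;\ \textstyle\sum_i w_i=0\}$$
and preserves the bilinear form $\sum_i w_iw_i'$. Call $x$ {\it anisotropic} if $W$ has no non-zero $G$-stable subspace on which this form vanishes identically.

This holds if $G=S_d$ and $p\nmid d$. Indeed a non-zero $w\in W$ then has two unequal coordinates. If $\sigma$ is the transposition exchanging them, $w-\sigma w$ is not isotropic.

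\begin{lemma}
\label{noline}
If $x$ is anisotropic then for some $m$ with $1\leq m\leq d$ the space $\cG_m$ contains no non-zero $k(x)$-subspace of $\Omega_F$.
\end{lemma}

{\it Proof}.
Let $M_m$ be the largest $k(x)$-subspace of $\Omega_F$ contained in $\cG_m$. We have $\cG_{m+1}\subset\cG_m$ and $\cC\cG_{m+1}\subset\cG_m$. Also $\cC$ maps $k(x)$-subspaces onto $k(x)$-subspaces. Hence $M_{m+1}\subset M_m$ and $\cC M_{m+1}\subset M_m$. By (\ref{tracezero}) we have $M_1\subset F_0\,dx$, which has dimension $d-1$. So $M_m=M_{m+1}$ for some $m\leq d$. Write $M_m=N\,dx$. This space is stable under $\cC$, and we must show that $N=0$.

If $u\in N$ then the digits $u_i$ of $u\,dx$ lie in $N$, because $u_i\,dx=\cC(x^{p-i}u\,dx)$. So $N$ is contained in the $k(x)$-span of the $p$-th powers of its elements. That span has dimension at most $\dim N$, so it equals $N$. Thus $N$ is closed under $p$-th powers. By Corollary \ref{stable} the trace form vanishes on $N$.

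Let $E$ be an algebraic closure of $k(x)$, and identify $F\otimes_{k(x)}E$ with $E^d$. The trace becomes the sum of the coordinates. The subspace $N\otimes E$ is mapped onto itself by raising the coordinates to the $p$-th power. So its reduced row echelon basis has entries in $\bF_p$, and $N\otimes E$ is spanned by $N_0=(N\otimes E)\cap\bF_p^d$. The group $Aut(E/k(x))$ preserves $N\otimes E$ and acts on $\bF_p^d$ through $G$. So $N_0$ is a $G$-stable totally isotropic subspace of $W$. Hence $N_0=0$ and $N=0$.
\qed

\begin{theorem}
\label{covers}
Let $X/R_2$ be a curve of genus $g\geq 2$, and assume $\oX$ has an anisotropic separating function of degree $d$. Then
$$\tau(X)\leq(d+2)\,g^{1-\epsilon},\qquad \epsilon=\frac{1}{2dp^d\log p}.$$
\end{theorem}

{\it Proof}.
Take $m$ as in Lemma \ref{noline} and put $q=p^m\leq p^d$. For a subspace $Y\subset V$ consider the map
$$Y^{(q-1)}\ra\big(Y/(Y\cap\cG_m)\big)^{\oplus q},\qquad \eta\mapsto(\eta,x\eta,...,x^{q-1}\eta).$$
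If $\eta$ is in the kernel then $k(x)\eta\subset\cG_m$, so $\eta=0$. Comparing dimensions and using (\ref{defect}) we get
$$\dim(Y\cap\cG_m)\leq\left(1-\frac{1}{q}\right)\dim Y+\rho(Y).$$
Apply this to the spaces $Y_n$ of Lemma \ref{iterate}. By induction on $n$,
$$\tau(X)\leq\dim Y_n\leq\left(1-\frac{1}{q}\right)^ng+dq^n.$$
Take $n=\lfloor\log g/(2\log q)\rfloor$. Then $q^n\leq g^{1/2}\leq g^{1-\epsilon}$, and
$$\left(1-\frac{1}{q}\right)^n\leq e^{-n/q}\leq 2g^{-1/(2q\log q)}\leq 2g^{-\epsilon}.$$
\qed

\section{$p$-jets of $A[p]$ for curves with complex multiplication}
\label{CM}

In this section $X$ is a curve over $R$ and $K=R[1/p]$. We say that $A$ has complex multiplication if, over an algebraic closure of $K$, its endomorphism algebra contains a commutative semisimple $\bQ$-algebra $B$ of dimension $2g$.

\begin{lemma}
\label{cmrank}
If $A$ has complex multiplication then $\tau(X)$ equals the $p$-rank of $\oX$.
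\end{lemma}

{\it Proof}.
Let $f$ be the $p$-rank, so $\tau(X)\leq f$. The space $V_p=T_p(A_K)\otimes\bQ_p$ is free of rank one over $B\otimes\bQ_p$. An open subgroup of the Galois group of $K$ acts on it through $(B\otimes\bQ_p)^{\times}$. So $V_p$ is a semisimple Galois module. Its \'etale quotient has dimension $f$ and trivial action. Hence the invariants in $T_p(A_K)$ form a saturated submodule of rank at least $f$. So $A(R)[p]=A(K)[p]$ has dimension at least $f$, and Lemma \ref{components} gives $\tau(X)\geq f$.
\qed

\bigskip

{\it Proof of Corollary \ref{D}}.
The local ring of $L$ at the given prime embeds in $R$, so $Z$ gives a curve $X/R$. Gonality does not increase under specialization. In particular $\oX$ is hyperelliptic if $Z$ is. Assertion 1 follows from Lemma \ref{components} and Theorem \ref{hyper}. Assertions 2 and 3 follow from Lemma \ref{cmrank} together with Theorems \ref{hyper} and \ref{canonical}, respectively.
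\qed

\bigskip

The examples rest on the following standard computation of slopes.

\begin{lemma}
\label{characters}
Let a finite abelian group $H$ of order prime to $p$ act on $X/R$. Assume $H^0(X,\Omega^1_{X/R})$ is a sum of $g$ distinct characters, forming a set $\Phi$ with $\Phi\cap\Phi^{-1}=\emptyset$. If $\Psi\subset\Phi$ is stable under $\chi\mapsto\chi^p$ then $\tau(X)\geq|\Psi|$.
\end{lemma}

{\it Proof}.
The module $H^1_{dR}(X/R)$ is the sum of the $2g$ distinct characters in $\Phi\cup\Phi^{-1}$. So the image of $\bQ[H]$ gives $A$ complex multiplication. The crystalline Frobenius maps the $\chi$-eigenspace into the $\chi^p$-eigenspace, so it preserves the sum of the eigenspaces for $\Psi$. This sum is a direct summand contained in $H^0(X,\Omega^1_{X/R})$, where Frobenius is divisible by $p$. So the slope $1$ has multiplicity at least $|\Psi|$. That multiplicity is the $p$-rank, and Lemma \ref{cmrank} applies.
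\qed

\begin{proposition}
\label{examples}
The following equations define curves over $R$ with the stated invariants.

1) For $y^2=x^{p+2}-x$ we have $\tau=g=(p+1)/2$.

2) For the plane curve $x^{p+1}y+y^{p+1}z+z^{p+1}x=0$ we have $\tau=g=p(p+1)/2$.

3) For $y^2=x^{p^m-1}-1$, $m\geq 2$, we have $2g+3=p^m$ and $\tau\geq(2g+3)^{\beta}-2$.
\end{proposition}

{\it Proof}.
In cases 1 and 3 the right hand side is square free mod $p$, so the curve has a smooth model. In all three cases we apply Lemma \ref{characters} to a group of roots of unity $t$, and we record a character $t\mapsto t^i$ by its exponent $i$.

In case 1 let $t\in\mu_{2(p+1)}$ act by $(x,y)\mapsto(t^2x,ty)$. The forms $x^{j}dx/y$, $0\leq j<g$, give $\Phi=\{1,3,...,p\}$. For odd $i$ we have $pi\equiv p+1-i$ mod $2(p+1)$. So we may take $\Psi=\Phi$.

In case 2 the partial derivatives mod $p$ are $x^py+z^{p+1}$, $y^pz+x^{p+1}$ and $z^px+y^{p+1}$. At a common zero any two of the three monomials in the equation add up to $0$. As $p$ is odd, all three monomials vanish, and this forces $x=y=z=0$. So the curve is smooth. Let $t\in\mu_{p^3-1}$ act by
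$$(x,y,z)\mapsto(tx,t^{p^2}y,t^pz).$$
This multiplies the equation by $t^{1+p+p^2}$, which is the determinant of the substitution. So the characters on regular forms are those on the monomials of degree $p-1$. Their exponents are the integers with three digits in base $p$ and digit sum $p-1$. The inverse characters have digit sum $2(p-1)$. Multiplication by $p$ permutes the digits cyclically, so again we may take $\Psi=\Phi$.

In case 3 let $t\in\mu_{p^m-1}$ act by $(x,y)\mapsto(tx,y)$. Then
$$\Phi=\{i;\ 0<i<(p^m-1)/2\}.$$
Let $\Psi$ consist of the $i\in\Phi$ whose $m$ digits in base $p$ are all at most $(p-1)/2$. It is stable under multiplication by $p$, and
$$|\Psi|=\left(\frac{p+1}{2}\right)^m-2=(2g+3)^{\beta}-2.$$
\qed

\end{document}
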